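# Beyond square-root staffing: the zero-queueing exponent of every many-server parallel network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markovian network with several customer classes, several server pools, order $n$ servers, and load $1-\beta/n$. How large must the spare capacity $\beta$ be for some policy to eliminate the long-run queue? We determine the exponent for every such network, with no tree, uniqueness or resource-pooling assumption. Up to a logarithmic factor the answer is $n^\alpha$, where
$$\alpha\in\{0,\tfrac13,\tfrac25,\tfrac37,\dots\}\cup\{\tfrac12\}$$
is read off from polynomials attached to the cycles of the network. Every value occurs. For the standard model in which service rate is server speed divided by job size, with both heterogeneous, we find the exact order. It is $\Theta(n^{1/3}\log^{2/3}n)$ without preemption and $\Theta(\log n)$ with preemption.

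## 1. The problem and previous work

In the $M/M/n$ queue, the smallest possible sum of spare capacity and mean queue length has order $\sqrt n$ [9, 11]. This is the square-root staffing rule.

Its extension to networks has been developed under the assumption that the static allocation linear program (LP) has a unique solution, supported on a tree. Two statements in the literature mark what lies beyond this assumption.

- Harrison and López [12] set non-uniqueness aside because "multiple optima lead to Brownian approximations of a more complicated form than we are prepared to treat". As Atar, Castiel and Reiman [5] stress, this excludes the natural speed/size model.
- Arapostathis and Pang [1, §6] list long-run average control of many-server networks without a tree structure as open.

The best previous results that I know of are the following.

- **Trees.** Asymptotically optimal controls at scale $\sqrt n$ are known, under further conditions, for discounted cost [4] and long-run average cost [2]. Every tree with positive square-root safety staffing can be stabilized at scale $\sqrt n$ [13]. The recent computational work [3] also assumes a unique LP solution.
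- **Multiple LP solutions.** A diffusion-scale lower bound is known [5], and it is attained for two classes and two servers [6]. In both papers the number of servers is fixed.
- **Vanishing delay.** With class- and server-dependent rates, the waiting probability can be made to vanish at any fixed load below one [20]. With one class and heterogeneous servers this holds at load $1-n^{-a}$ for $a<1$ [15]. For $a\ge 1/2$, however, the bound in [15] on the mean number waiting has order $n^a\log n$.
- **Finite horizons.** A critically loaded network that is *throughput suboptimal* can keep its buffers empty for most of a bounded time interval [7, 8]; see [17] for the converse question. These results do not concern the steady state.

To my knowledge, no network in this model was known to achieve a long-run mean queue $o(\sqrt n)$ with spare capacity $O(\sqrt n)$. This paper settles the question of the scaling exponent for all networks.

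**The idea.** We start from the key observation of Atar and Shaikhet [8]. Moving order $n$ customers around a cycle with nonzero signed weight $\sum\pm\mu_e$ changes throughput by order $n$, while leaving all head counts unchanged. This overwhelms fluctuations of order $\sqrt n$. Their analysis covers times of order $\log n$, because the remaining coordinates drift.

We apply this mechanism to cycles inside the optimal face of the LP, where it wastes no capacity. The signed weight turns out to be one coefficient of a polynomial whose roots describe the drifting coordinates. The control design draws on the theory of cheap control [14] and on stable factorization [19].

## 2. Model and results

### 2.1 The model

There are finitely many classes $i$, pools $j$ and activities $e=(i,j)\in\mathcal E$. Every class has an activity. The data are positive numbers $\lambda_i,\nu_j,\mu_e$. For a vector $x$ indexed by activities, put
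$$(Rx)_i=\sum_jx_{ij},\qquad (Sx)_j=\sum_ix_{ij},\qquad M=\operatorname{diag}(\mu_e).$$
Scale $\lambda$ so that the LP
$$\max\{\theta:\ RM\psi=\theta\lambda,\ S\psi\le\nu,\ \psi\ge0\}$$
has value $1$.

For $1\le\beta\le n/2$, system $(n,\beta)$ has $N_j=\lceil n\nu_j\rceil$ servers in pool $j$ and starts empty. A *policy* is a filtered probability space carrying adapted counting processes $A_i$ (arrivals) and $D_e$ (departures), and a progressively measurable process $\Psi\in\mathbb Z_+^{\mathcal E}$ (customers in service), such that:

- $A_i$ and $D_e$ have intensities $(n-\beta)\lambda_i$ and $\mu_e\Psi_e$, and no two of these processes jump together;
- with $X=A-RD$, the queue lengths $Q=X-R\Psi$ and the numbers of idle servers $Z=N-S\Psi$ are nonnegative.

A policy is *nonpreemptive* if each $\Psi_e+D_e$ is nondecreasing. The cost of a policy is
$$\bar Q=\limsup_{t\to\infty}\frac1t\int_0^t\mathbb E|Q(r)|\,dr,$$
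where $|\cdot|$ is the $\ell^1$ norm. Let $q_0(n,\beta)$ be the infimum of $\bar Q$ over all policies, and $q_1(n,\beta)$ the infimum over nonpreemptive policies. We write $\iota\in\{0,1\}$ for this subscript.

Constants $c,C>0$ depend only on the network and may change from line to line. Throughout, $n$ is sufficiently large.

### 2.2 The index of a network

By strict complementarity [10], there are an optimal $\psi^*$ and dual variables $w$ and $u\ge0$ such that
$$w\cdot\lambda=u\cdot\nu=1,\qquad w_i\mu_{ij}\le u_j,$$
$$\psi^*_{ij}>0\iff w_i\mu_{ij}=u_j,\qquad (S\psi^*)_j=\nu_j\iff u_j>0.$$
Let $B=\{e:\psi_e^*>0\}$. This is the bipartite graph of activities used by at least one optimal solution.

Every class meets $B$, so $w\ge0$. On each connected component of $B$, the dual variables are either all positive or all zero. Call the component *critical* in the first case. At least one component is critical.

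For a cycle $\gamma$ with consecutive edges $e_1,\dots,e_{2r}$ in a critical component $\Gamma$, define
$$P_\gamma(s)=\prod_{l\text{ odd}}(s+\mu_{e_l})-\prod_{l\text{ even}}(s+\mu_{e_l}).$$
The coefficient of $s^{r-1}$ is, up to sign, the signed weight of [8]. Since $\mu_{ij}=u_j/w_i$ on $\Gamma$, we have $P_\gamma(0)=0$. Put
$$d=\min_\gamma\big(|\gamma|/2-\deg P_\gamma\big),\qquad m(s)=\min_\gamma\operatorname{ord}_sP_\gamma,$$
where $\operatorname{ord}_s$ is the order of vanishing at $s$. Both are infinite if $\Gamma$ has no cycle with $P_\gamma\not\equiv0$. Define
$$k_\iota(\Gamma)=\begin{cases}\infty,&\text{if }m(s)>0\text{ for some }\operatorname{Re}s>0,\\[2pt] \max\big\{d+\iota,\ \max_{\operatorname{Re}s=0}m(s)\big\},&\text{otherwise.}\end{cases}$$
The *index* $k_\iota$ of the network is the maximum of $k_\iota(\Gamma)$ over the critical components.

### 2.3 Results

**Theorem 1.** Fix any network and $\iota\in\{0,1\}$. Put $k=k_\iota$ and $\alpha=(k-1)/(2k-1)$, with $\alpha=1/2$ and $1/k=0$ when $k=\infty$.

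(a) For $1\le\beta\le n/2$,
$$\beta+q_\iota(n,\beta)\ge cn^\alpha .$$

(b) For $C\le\beta\le n/2$,
$$q_\iota(n,\beta)\le n^C\exp\!\big(-c\,n(\beta/n)^{2-1/k}\big).$$

Let $\beta^*_\iota(n)=\inf\{\beta\in[1,n/2]:q_\iota(n,\beta)\le1\}$. Theorem 1 gives
$$cn^\alpha\le\beta_\iota^*(n)\le Cn^\alpha(\log n)^{1-\alpha}.\tag{1}$$
The same bounds hold for the optimal total cost $\inf_\beta(\beta+q_\iota)$. They also hold, with other constants, if the target $1$ is replaced by any fixed negative power of $n$.

In the Halfin–Whitt regime $\beta=b\sqrt n$ we get a dichotomy. If $k<\infty$, the optimal mean queue is at most $\exp(-c_bn^{1/(2k)})$, however small $b>0$ is. If $k=\infty$, it is at least $c\sqrt n$ for all small $b$.

**Theorem 2.** In every network, for $1\le\beta\le n/2$,
$$q_0(n,\beta)\ge cn\,e^{-C\beta},\qquad q_1(n,\beta)\ge cn^{1/3}\exp\big(-C\beta^{3/2}/\sqrt n\big).$$

**Corollary 3 (speeds and sizes).** Suppose every pool can serve every class and $\mu_{ij}=\mu_i'\mu_j''$. If neither $\mu'$ nor $\mu''$ is constant, then
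$$\beta_0^*(n)=\Theta(\log n),\qquad \beta_1^*(n)=\Theta(n^{1/3}\log^{2/3}n).$$
If either is constant, then $\alpha=1/2$.

*Proof.* Every feasible LP solution satisfies $\theta\sum_i\lambda_i/\mu_i'\le\sum_j\mu_j''\nu_j$. Equality is attained with $\psi_{ij}$ proportional to $\nu_j\lambda_i/\mu_i'$, so $B$ is the complete bipartite graph.

If neither factor is constant, then after relabelling some 4-cycle has
$$P_\gamma(s)=(\mu_1'-\mu_2')(\mu_1''-\mu_2'')\,s\not\equiv0.$$
Hence $k_0=1$ and $k_1=2$. The upper bounds follow from (1), and the lower bounds from Theorem 2. If either factor is constant, every $P_\gamma$ vanishes identically. ∎

**Every exponent occurs.** Take a network consisting of one cycle, with rates satisfying $P_\gamma(0)=0$. Then there are $w,u>0$ with $w_i\mu_{ij}=u_j$ on every edge. Choosing $\psi^*\equiv1$, $\lambda=RM\psi^*$ and $\nu=S\psi^*$ makes the cycle a critical component.

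Give the even edges the rates $1,\dots,k+1$. Give the odd edges the negatives of the roots of $\prod_{l=1}^{k+1}(s+l)+\varepsilon s$; these rates are positive for small $\varepsilon>0$. Then $P_\gamma=\varepsilon s$, so $k_0=k$ and $k_1=k+1$.

Here are two integer examples.

| Odd rates | Even rates | $P_\gamma$ | $\alpha$, preemptive | $\alpha$, nonpreemptive |
|---|---|---|---|---|
| 1, 6, 6 | 2, 2, 9 | $8s$ | 1/3 | 2/5 |
| 2, 2, 12 | 1, 6, 8 | $s(s-10)$ | 1/2 | 1/2 |

So a nonzero signed weight is neither necessary nor sufficient for beating the square-root rule.

Finally, if the LP solution is unique then $\alpha=1/2$. Indeed, adding $\pm\varepsilon/u_j$ alternately around a cycle in a critical component would produce a second solution.

## 3. An identity on a spanning tree

Fix a critical component $\Gamma$. When working on $\Gamma$, we restrict $R,S,M$ to its vertices and edges. Write $\mathbb C_+^*=\{\operatorname{Re}s\ge0\}\cup\{\infty\}$.

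Choose a spanning tree $\mathcal T$ of $\Gamma$, rooted at a pool $j_0$. Define rational functions $z_i(s)$ and $y_j(s)$ by
$$y_{j_0}=1,\qquad y_j=(s+\mu_{ij})z_i\quad\text{for }(i,j)\in\mathcal T.$$
Each is a product of factors $(s+\mu_e)^{\pm1}$ over distinct tree edges. Moreover $y_j\to1$ and $sz_i\to1$ as $s\to\infty$. For $e=(i,j)\in\Gamma$ put
$$g_e=(s+\mu_e)z_i-y_j,$$
which vanishes on tree edges. For every vector $f$ indexed by the edges of $\Gamma$,
$$z\cdot R(s+M)f=y\cdot Sf+\sum_eg_ef_e.\tag{2}$$
All dot products are bilinear.

**Lemma 4.** For $\operatorname{Re}s\ge0$ we have $\min_e\operatorname{ord}_sg_e=m(s)$. Also $\min_e\operatorname{ord}_\infty g_e=d$.

*Proof.* We have $1+g_e/y_j=(s+\mu_e)z_i/y_j$. Each vertex of a cycle lies on one odd and one even edge, so
$$\frac{\prod_{\rm odd}(1+g_e/y_j)}{\prod_{\rm even}(1+g_e/y_j)}=1+\frac{P_\gamma}{\prod_{\rm even}(s+\mu_e)}.$$
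The $y_j$ have no zeros or poles in $\mathbb C_+^*$. So if all $g_e$ vanish to a given order at a point of $\mathbb C_+^*$, the last fraction does too, for every $\gamma$. Conversely, for the fundamental cycle of a non-tree edge $e$, numbered with $e$ odd, that fraction equals $g_e/y_j$. ∎

From now on, $a=(n-\beta)\psi^*$. On $\Gamma$ we have $RMa=(n-\beta)\lambda$ and $Sa=(n-\beta)\nu$.

## 4. Proof of Theorem 1(a)

### 4.1 Time averages

Fix a policy with $\bar Q<\infty$. Choose $t_l\to\infty$ along which $\mathbb E|Q(t_l)|$ is bounded. For a nonnegative process $F$, write
$$\langle F\rangle=\limsup_l\frac1{t_l}\int_0^{t_l}\mathbb EF(t)\,dt.$$

The workload $w\cdot X$ has drift
$$(n-\beta)-u\cdot N+u\cdot Z+\sum_{e\notin B}(u_j-w_i\mu_e)\Psi_e.\tag{3}$$
Here $u\cdot N-(n-\beta)\le C\beta$, and the coefficients in the last sum are positive. Since $\mathbb E\,w\cdot X(t_l)/t_l\to0$, the expected average of (3) over $[0,t_l]$ tends to zero. Therefore
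$$U:=\beta+|Q|+\sum_{j:u_j>0}Z_j+\sum_{e\notin B}\Psi_e\quad\text{satisfies}\quad\langle U\rangle\le C(\beta+\bar Q).\tag{4}$$
This remains true if the integral defining $\langle U\rangle$ is extended to $t_l+H$, for any fixed $H$. Indeed, $U-|Q|$ is bounded, and $\bar Q$ is a limsup over all times. So we may apply (4) to time shifts of $U$, uniformly over bounded shifts.

For a nonpreemptive policy and $h>0$ we also have
$$\Big\langle\sup_{0\le r\le h}|\Psi(\cdot+r)-\Psi(\cdot)|\Big\rangle\le Cnh.\tag{5}$$
To see this, note that the increments of $\Psi_e$ are bounded in absolute value by those of the nondecreasing process $V=\Psi_e+2D_e$. Moreover,
$$\int_0^t\mathbb E[V(r+h)-V(r)]\,dr\le h\,\mathbb EV(t+h)\le Cnh(1+t+h).$$

### 4.2 A test-function inequality

Fix a critical component $\Gamma$. Let $\Delta(s)=\prod_{e\in\mathcal T}(s+\mu_e)$, and let $\sigma$ be its degree. Then $\Delta z_i$ and $\Delta y_j$ are monic polynomials of degrees $\sigma-1$ and $\sigma$, with no zeros in $\operatorname{Re}s\ge0$. Each $\Delta g_e$ is a polynomial of degree at most $\sigma-d$.

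For a complex-valued $\varphi\in C_c^\infty(\mathbb R)$, define functions on $[0,\infty)$ by
$$p_i=(\Delta z_i)(-\partial)\varphi,\qquad \tilde p_j=(\Delta y_j)(-\partial)\varphi,\qquad r_e=(\Delta g_e)(-\partial)\varphi.$$
Then
$$r_e=-p_i'+\mu_ep_i-\tilde p_j.\tag{6}$$

**Lemma 5.** If $\|p\|_\infty^2\le n\|p\|_2^2$, then
$$c\sqrt n\,\|p\|_2\le n\|r\|_1+(\beta+\bar Q)\big(\|p\|_1+\|p'\|_1+\|\tilde p\|_1\big).\tag{7}$$
If the policy is nonpreemptive and $\varphi$ is supported in $(0,h)$, then $n\|r\|_1$ may be replaced by $nh\|r\|_1$.

*Proof.* On $\Gamma$, put $x=\Psi-a$ and $\tilde X=X-Ra$. An activity that meets $\Gamma$ but is not an edge of $\Gamma$ lies outside $B$. Hence
$$\tilde X=Rx+O(U),\qquad Sx=O(U),\qquad d\tilde X=(-RMx+O(U))\,dt+d\xi,$$
where $\xi$ is the martingale part of $X$.

Fix $t_0$ and let $I=\int_0^\infty p(t)\cdot d\xi(t_0+t)$. Integration by parts and (6) give
$$\begin{aligned}p(0)\cdot\tilde X(t_0)+I={}&\int_0^\infty r(t)\cdot x(t_0+t)\,dt\\&+O\Big(\int_0^\infty(|p|+|p'|+|\tilde p|)(t)\,U(t_0+t)\,dt\Big).\end{aligned}\tag{8}$$
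The first term on the left is known at time $t_0$, and $I$ has conditional mean zero. By Jensen's inequality and the triangle inequality,
$$\mathbb E|I|\le2\,\mathbb E|p(0)\cdot\tilde X(t_0)+I|.$$

The compensated counting processes are orthogonal, so the arrivals alone give $\mathbb E|I|^2\ge cn\|p\|_2^2$. All intensities are at most $Cn$, so the Burkholder–Davis–Gundy inequality gives
$$\mathbb E|I|^4\le C(n^2\|p\|_2^4+n\|p\|_4^4)\le Cn^2\|p\|_2^4.$$
By Hölder's inequality,
$$\mathbb E|I|\ge(\mathbb E|I|^2)^{3/2}(\mathbb E|I|^4)^{-1/2}\ge c\sqrt n\,\|p\|_2.$$
Take absolute values and expectations in (8), and average over $t_0$. Using $|x|\le Cn$ and (4), we obtain (7).

If $\varphi$ is supported in $(0,h)$, then $\int r_e=(\Delta g_e)(0)\int\varphi=0$, because $m(0)\ge1$. We may then replace $x(t_0+t)$ in (8) by $x(t_0+t)-x(t_0)$ and use (5). ∎

### 4.3 Three test functions

**A common root $s_0$ with $\operatorname{Re}s_0>0$.** Take $\varphi(t)=e^{-s_0t}\chi(t/n)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. On $[0,n]$ we have $r=0$ by Lemma 4, and $p_i=(\Delta z_i)(s_0)e^{-s_0t}$. All the functions in (7) are $O(e^{-t\operatorname{Re}s_0})$. So (7) gives $\beta+\bar Q\ge c\sqrt n$.

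This covers $k_\iota(\Gamma)=\infty$. In the other two cases, assume that $k_\iota(\Gamma)$ is finite, and fix a nonzero $\chi\in C_c^\infty(0,1)$.

**A common root $s_0$ on the imaginary axis.** Let $m=m(s_0)\ge1$, and take $\varphi(t)=e^{-s_0t}\chi(t/T)$ with $T$ large. For any polynomial $F$,
$$F(-\partial)\varphi=e^{-s_0t}\sum_l\frac{F^{(l)}(s_0)}{l!}(-T)^{-l}\chi^{(l)}(t/T).$$
Hence $\|p\|_\infty\le C$, $\|p\|_2\ge c\sqrt T$ and $\|r\|_1\le CT^{1-m}$. The other norms in (7) are at most $CT$. Therefore
$$c\sqrt{nT}\le nT^{1-m}+(\beta+\bar Q)T.$$
Let $T$ be a large constant times $n^{1/(2m-1)}$. The first term on the right is then at most half the left side, and
$$\beta+\bar Q\ge cn^{(m-1)/(2m-1)}.$$

**The root at infinity.** Let $\kappa=d+\iota$, and suppose $\kappa\ge2$. Take $\varphi(t)=h^{\sigma-1}\chi(t/h)$ with $h$ small. On $[0,h]$ we have $p_i=\pm\chi^{(\sigma-1)}(t/h)+O(h)$.

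Hence $\|p\|_\infty\le C$, $\|p\|_2\ge c\sqrt h$ and $\|r\|_1\le Ch^d$. The other norms in (7) are at most $C$. Provided $nh$ is large, Lemma 5 gives
$$c\sqrt{nh}\le nh^\kappa+\beta+\bar Q.$$
Let $h$ be a small constant times $n^{-1/(2\kappa-1)}$. Then $nh\to\infty$, and
$$\beta+\bar Q\ge cn^{(\kappa-1)/(2\kappa-1)}.$$
For $\kappa=1$ this bound holds because $\beta\ge1$.

Taking the largest of these bounds over all critical components proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Each component of $B$ is operated separately, using only its own edges. On a critical component, the policy alternates between a long *regulation phase*, in which nobody waits, and a *recovery phase*. In §§5.1–5.3 we fix a critical component $\Gamma$ and assume $k<\infty$.

### 5.1 The response to one disturbance

For large $T$, put
$$E_T(t)=e^{-Tt/2}+T^{-1}e^{-t/(2T)}.$$
Then $\|E_T\|_\infty\le2$, $\|E_T\|_1\le4$ and $\|E_T\|_2^2\le C/T$. Call a function $f$ on $[0,\infty)$, depending on $T$, *small* if
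$$|f|+|f'|/T\le CE_T,$$
with $C$ independent of $T$.

**Lemma 6.** For all large $T$ there is a smooth function $K(t)$, $t\ge0$, whose values are square matrices indexed by the edges of $\Gamma$, with the following properties. Write $L=K'+MK$.

1. $RK(0)=R$ and $RL=0$.
2. $SK$ and $T^{-k}K$ are small.
3. If $\iota=1$, then $K(0)=\mathrm{Id}$ and $T^{-k}L$ is small.

*Proof.* **Step 1: a Bézout identity.** Let $\mathcal H$ be the ring of real rational functions with no pole in $\mathbb C_+^*$. In the variable $1/(s+1)$ it is a localization of a polynomial ring, so it is a principal ideal domain.

Let $\Omega$ be the set of points $\omega$ on the imaginary axis with $m(\omega)>0$. It is finite and closed under conjugation. Put
$$g(s)=(s+1)^{-(k-\iota)}\prod_{\omega\in\Omega}\Big(\frac{s-\omega}{s+1}\Big)^k.$$
By Lemma 4 and the definition of $k$, we have $\operatorname{ord}_sg\ge\min_e\operatorname{ord}_sg_e$ throughout $\mathbb C_+^*$. So a generator of the ideal generated by the $g_e$ divides $g$. Hence there are $h_e\in\mathcal H$ with
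$$\sum_{e\notin\mathcal T}h_eg_e=g.$$

**Step 2: a right inverse.** We construct a matrix $\Xi$ over $\mathcal H$ with
$$R(s+M)\Xi=0,\qquad S\Xi=g\,\mathrm{Id}.\tag{9}$$
To define its column $f$ for pool $j_1$, set $f_e=-y_{j_1}h_e$ on non-tree edges. Then impose
$$\sum_j(s+\mu_{ij})f_{ij}=0\ \text{ for every }i,\qquad (Sf)_j=g\,1_{\{j=j_1\}}\ \text{ for }j\ne j_0.$$
Work from the leaves to the root. The equation at each non-root vertex determines $f$ on its parent edge. The result lies in $\mathcal H$, since $(s+\mu_{e'})/(s+\mu_e)\in\mathcal H$.

Identity (2) now gives $y\cdot Sf=y_{j_1}g$. This forces $(Sf)_{j_0}=g\,1_{\{j_0=j_1\}}$, and (9) follows.

**Step 3: a filter.** Put
$$\Theta=\Big(\frac T{s+T}\prod_{\omega\in\Omega}\frac{s-\omega}{s-\omega+1/T}\Big)^k,\qquad \Phi=\Big(\frac{T(s+1)}{s+T}\prod_{\omega\in\Omega}\frac{s+1}{s-\omega+1/T}\Big)^k.$$
Then $\Theta=(s+1)^{-\iota}g\Phi$.

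We claim that for each fixed $f\in\mathcal H$ with $f(\infty)=0$, the inverse Laplace transforms of $(1-\Theta)f$ and $T^{-k}\Phi f$ are small. Write each inverse transform as a sum of contour integrals around its poles. There are three kinds of contour.

- On $|s+T|=T/2$, we have $|\Theta|+T^{-k}|\Phi|\le C$ and $|f|\le C/T$. The contribution is at most $Ce^{-Tt/2}$.
- On $|s-\omega+1/T|=1/(2T)$, we have $|\Theta|+T^{-k}|\Phi|\le C$ and $|f|\le C$. The contribution is at most $CT^{-1}e^{-t/(2T)}$.
- On a fixed contour in $\operatorname{Re}s<0$ around the poles of $f$, we have $|1-\Theta|+T^{-k}|\Phi|\le C/T$. The contribution is at most $CT^{-1}e^{-ct}$.

Differentiating in $t$ multiplies the integrands by $s$, and $|s|\le2T$ on all the contours. This proves the claim.

**Step 4: the kernel.** Let $K$ have Laplace transform
$$\hat K=\big(\mathrm{Id}-(s+1)^{-\iota}\Phi\,\Xi S\big)(s+M)^{-1}.$$
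By (9),
$$R(s+M)\hat K=R,\qquad S\hat K=(1-\Theta)S(s+M)^{-1}.$$
Since $(s+M)\hat K=K(0)+\hat L$ and $\hat L(\infty)=0$, the first identity gives property 1. Property 2 follows from Step 3 and the fact that $T^{-k}e^{-Mt}$ is small.

If $\iota=1$, then $s\hat K\to\mathrm{Id}$ at infinity, so $K(0)=\mathrm{Id}$. In that case
$$\hat L=-\Phi\,(s+1)^{-1}(s+M)\Xi S(s+M)^{-1},$$
and Step 3 gives property 3. ∎

### 5.2 A concentration bound

Write $(f*dW)(t)=\int_{[0,t]}f(t-r)\,dW(r)$, with the convention $W(0-)=0$.

**Lemma 7.** Let $\xi$ be a compensated counting process with intensity at most $Cn$, and let $f$ be small. If $T\le n$ and $\ell,H\ge1$, then
$$\mathbb P\Big(\sup_{t\le H}|(f*d\xi)(t)|>C\big(\sqrt{n\ell/T}+\ell\big)\Big)\le Cn^2He^{-\ell}.$$

*Proof.* We use Bernstein's inequality for martingales [18]. If a martingale starts at zero, has jumps bounded by $J$, and has predictable variation at most $V$, then its terminal value exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2V+2Jy))$.

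For fixed $t$, apply this to $\int_0^\cdot f(t-r)\,d\xi(r)$ on $[0,t]$, with $J=C$ and $V=Cn/T$. A union bound gives the desired estimate on the grid $n^{-2}\mathbb Z\cap[0,H]$.

By the same inequality, outside an event of probability $CnHe^{-\ell}$, the total variation of $\xi$ is at most $C\ell$ on every interval $[l/n,(l+1)/n]$ meeting $[0,H]$. In that case, the change in $f*d\xi$ from a grid point to any time before the next one is at most
$$C\ell+Cn^{-2}T\ell\sum_{l\ge0}E_T(l/n)\le C\ell.\qquad∎$$

### 5.3 The regulation phase

Assume $\beta_0\le\beta\le\varepsilon n$, where $\beta_0$ is a large constant and $\varepsilon$ a small one. Use Lemma 6 with
$$T=(n/\beta)^{1/k}.$$
The phase begins, at time $0$ say, with $Q=0$ and $\Psi=\lfloor a\rfloor$ on $\Gamma$.

**Nonpreemptive rule.** Put $x=\Psi-a$, and define $W$ and $v$ by
$$W(t)=x(t)+\int_0^t(Mx-v)\,dr,\qquad v=L*dW.$$
This is a linear Volterra equation with continuous kernel, so it determines $v$ causally from the observed path. Send a class-$i$ arrival at time $t$ to a free server in pool $j$ with probability
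$$\frac{\mu_{ij}a_{ij}+v_{ij}(t-)}{(n-\beta)\lambda_i}.$$
These numbers sum to one over $j$, because $RL=0$.

As long as the rule is feasible, $x$ has drift $v-Mx$. So each coordinate of $W-W(0)$ is a difference of compensated counting processes. Also $x=K*dW$, since both sides solve $dx=(v-Mx)\,dt+dW$ with the same initial value.

**Preemptive rule.** Fix a right inverse $R^\dagger$ of $R$, and set $v=0$. Define $W$ and a real vector $x$ causally by the Volterra equation
$$W(t)=R^\dagger\Big(X(t)-Ra+\int_0^tRMx\,dr\Big),\qquad x=K*dW.$$
Property 1 of Lemma 6 gives $d(Rx)=R\,dW-RMx\,dt$, including the initial jump. Hence $R(a+x)=X$. Obtain $\Psi$ by rounding each coordinate of $a+x$ up or down, using a fixed rule that preserves these integer class totals.

As long as the rule is feasible, $Q=0$ and
$$dW=R^\dagger d\xi+R^\dagger RM(a+x-\Psi)\,dt,$$
where $\xi$ is the martingale part of $X$. The drift term is bounded by a constant.

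**Feasibility.** For either rule, let
$$\tau=\inf\{t:\max(|Sx|,\ T^{-k}|x|,\ T^{-k}|v|)\ge\delta\beta\}.$$
Before $\tau$ we have $|x|,|v|<\delta n$. Since $a_e\ge n\psi_e^*/2$, a small enough constant $\delta$ makes all allocations and routing probabilities nonnegative. For small $\delta$ and large $\beta_0$ we also have
$$(S\Psi)_j\le(n-\beta)\nu_j+\delta\beta+C\le N_j-1.$$
So the rule is feasible, and nobody waits, before $\tau$.

**Duration.** Put
$$\ell=\eta\,n(\beta/n)^{2-1/k}=\eta\beta^2T/n,$$
with $\eta>0$ a small constant. Then $\sqrt{n\ell/T}=\sqrt\eta\,\beta$ and $\ell=\eta\beta T^{1-k}\le\eta\beta$.

Up to and including time $\tau$, each of $Sx$, $T^{-k}x$ and $T^{-k}v$ has the form $f*dW$ with $f$ small. The initial value and the bounded drift of $W$ contribute at most $C$.

Apply Lemma 7 to the compensated counting processes stopped at $\tau$. Outside the exceptional events, the three quantities are at most $C+C\sqrt\eta\,\beta$ on $[0,\tau\wedge H]$. This is less than $\delta\beta$ if $\eta$ is small and $\beta_0$ is large. By right continuity, one of them is at least $\delta\beta$ at time $\tau$. Hence, for $\ell,H\ge1$,
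$$\mathbb P(\tau\le H)\le C_1n^2He^{-\ell}.\tag{10}$$

### 5.4 The static policy and recovery

The *static policy* dedicates $N_e=\lfloor n\psi_e^*\rfloor$ servers to each edge $e=(i,j)$. It sends class-$i$ arrivals there with probability $\mu_e\psi_e^*/\lambda_i$. This gives independent $M/M/N_e$ queues, with populations $Y_e$ and offered loads $a_e$. For $\beta\ge\beta_0$ we have $N_e-a_e\ge c\beta\ge2$.

The stationary law $\pi=\prod_e\pi_e$ is reversible, and
$$\frac{\pi_e(l)}{\pi_e(l-1)}=\frac{a_e}{l\wedge N_e}.\tag{11}$$
Thus $\pi_e$ is unimodal with mode $\lfloor a_e\rfloor$. Its mass at the mode is at least $c/n$, and its mean is at most $Cn$.

Since $a_e/l\le\exp(-(l-a_e)/N_e)$ for $a_e\le l\le N_e$, the mean number waiting in queue $e$ is at most
$$N_e^2\,\pi_e(N_e)\le Cn^2\exp\big(-c(N_e-a_e)^2/n\big).\tag{12}$$

**Lemma 8.** Let $\tau_a$ be the hitting time of $\lfloor a\rfloor$ by $Y$. For every initial state $y$,
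$$\mathbb E_y\int_0^{\tau_a}(1+|Y|)\,dt\le C|y|^2+n^C.$$

*Proof.* Put
$$V(y)=\sum_e(y_e-a_e)^2,\qquad F(y)=\sum_e(y_e-a_e)(y_e\wedge N_e-a_e).$$
Each term of $F$ is nonnegative and at least $|y_e-a_e|-1$. The drift of $V$ is at most $-cF+Cn$. So outside $\mathcal D=\{F\le C_2n\}$, with $C_2$ large, it is at most $-c(1+|y|)$. By Dynkin's formula, the expected cost accumulated before reaching $\mathcal D$ is at most $CV(y)$.

Now let $y\in\mathcal D$. By (11), $\log(\pi_e(\lfloor a_e\rfloor)/\pi_e(y_e))$ is at most
$$\frac{(y_e-a_e+1)(y_e\wedge N_e-a_e)}{a_e}\ \text{ if }y_e>a_e,\qquad \frac{(a_e-y_e)^2}{y_e}\ \text{ if }y_e\le a_e.$$
Both expressions are bounded by a constant on $\mathcal D$. By unimodality, $\pi\ge n^{-C}$ along a coordinatewise monotone path from $y$ to $\lfloor a\rfloor$. This path has at most $Cn$ steps.

Give each transition a conductance equal to its stationary flow. The path shows that the effective resistance $\mathcal R$ between $y$ and $\lfloor a\rfloor$ is at most $n^C$.

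Let $G$ be the Green function of the chain killed at $\lfloor a\rfloor$. Reversibility and the standard identity $G(y,y)=\pi(y)\mathcal R$ [16, Ch. 2] give
$$G(y,y')=\frac{\pi(y')}{\pi(y)}G(y',y)\le\frac{\pi(y')}{\pi(y)}G(y,y)=\pi(y')\mathcal R.$$
Summing against $1+|y'|$ bounds the remaining expected cost by $n^C$. ∎

The *recovery phase* starts with at most $Cn$ customers in $\Gamma$ and has two stages.

1. Empty all servers of $\Gamma$. With preemption this is immediate. Without preemption, start no new service until the current services end.
2. Put each waiting customer in one of the static queues of its class. Run the static policy until $Y=\lfloor a\rfloor$.

The duration of stage 1 is bounded by a sum of $Cn$ exponential variables independent of the arrivals. So its expected duration, its expected cost, and the second moment of the population at its end are all at most $n^C$.

By Lemma 8, the whole recovery phase has expected duration and expected queueing cost at most $n^C$. It ends with $Q=0$ and $\Psi=\lfloor a\rfloor$.

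### 5.5 Completing the proof

In a noncritical component, every pool has slack in the LP. Use the static policy there, with $\lfloor(1+c)n\psi_e^*\rfloor$ servers on edge $e$. By (12), its cost is at most $Cn^2e^{-cn}$.

On a critical component, the static policy costs at most $Cn^2e^{-c\beta^2/n}$. This already gives the required bound, with suitable constants, if $k=\infty$, or $\beta>\varepsilon n$, or $e^\ell<2C_1n^2$.

Otherwise put $H=e^\ell/(2C_1n^2)\ge1$. After an initial recovery phase, alternate between regulation for time $\tau\wedge H$ and recovery, resetting the controller each time.

Service times are exponential, so the cycles are independent and identically distributed. Their mean length is finite, and by (10) it is at least $H/2$. Their mean cost is at most $n^C$. By the renewal–reward theorem, the long-run cost is at most $2n^C/H\le n^{C'}e^{-\ell}$.

Summing over components proves Theorem 1(b). ∎

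## 6. Proof of Theorem 2

Fix a policy with $\bar Q<\infty$, and use the averages of §4.1.

### 6.1 Arbitrary policies

Let $Y=w\cdot X$ and $\bar w=\max_iw_i$, and put $y_0=\bar w(2|N|+1)$. By (3), the drift of $Y$ is at least $-C_0\beta$.

Let $f$ be a convex function with $f'(y)=\min(e^{\theta(y-y_0)},1)$, where $\theta>0$ is chosen below. The drift of $f(Y)$ equals $f'(Y)$ times the drift of $Y$, plus nonnegative Taylor remainders weighted by the jump intensities. So it is always at least $-C_0\beta$.

When $Y\le y_0-\bar w$, the arrivals of one class with $w_i>0$ contribute a remainder of at least $c_0n\theta f'(Y)$. Take $\theta=2C_0\beta/(c_0n)$. In this region the drift of $f(Y)$ is then at least $C_0\beta e^{-\theta y_0}$.

Since $f$ is Lipschitz, $\mathbb Ef(Y(t_l))/t_l\to0$. Averaging the two drift bounds gives
$$\langle1_{\{Y>y_0-\bar w\}}\rangle\ge\tfrac12e^{-\theta y_0}\ge\tfrac12e^{-C\beta}.$$
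Finally, $Y\le\bar w(|N|+|Q|)$, so $Y>y_0-\bar w$ implies $|Q|>|N|$. Thus $\bar Q\ge cne^{-C\beta}$.

### 6.2 Nonpreemptive policies

Put $b=\max(\beta,n^{1/3})$ and $h=\sqrt{b/n}$. Then $h\le1$, $nh^2=b$ and $\sqrt{nh}\le b$. We may assume $\bar Q\le b$, since otherwise there is nothing to prove. Then $\langle U\rangle\le Cb$.

Classes with $w_i>0$ can be served only in pools with $u_j>0$. Every other activity in those pools lies outside $B$. Hence
$$Y:=\sum_{i:w_i>0}X_i-\sum_{j:u_j>0}N_j\quad\text{satisfies}\quad Y\le|Q|,\quad |Y|\le U.$$
Let $\Lambda$ be the total arrival rate of these classes, which has order $n$. Let $\rho(t)$ be their total departure intensity.

The process $Y$ has drift $\Lambda-\rho$. Considering its increment over $[t,t+h]$ and using (5), we get
$$h\langle|\Lambda-\rho|\rangle\le Cb+Cnh^2+C\sqrt{nh}\le Cb.$$
So for a large constant $C_3$, the event
$$G_t=\{U(t)+h|\Lambda-\rho(t)|\le C_3b\}$$
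satisfies $\langle1_{G_t^c}\rangle\le1/2$.

Condition on the history up to $t$, and suppose $G_t$ holds. Let $\mathbb P'$ be the measure under which the arrival intensities of these classes are multiplied by $1+\kappa h$ on $(t,t+h]$. By Girsanov's theorem for counting processes, the departure intensities remain $\mu_e\Psi_e$. The likelihood ratio has second moment $\exp(\kappa^2\Lambda h^3)$ under the original measure.

Let $J$ be the total number of departures in $(t,t+h]$. Without preemption, at most $U(t)+J$ services start in critical pools during this interval. So on the interval, $\rho\le\rho(t)+C(U(t)+J)$. It follows that
$$Y(t+h)\ge c\kappa b-Cb-ChJ-|\xi'|,$$
where $\xi'$ is the increment of the $\mathbb P'$-martingale part of $Y$. Moreover,
$$\mathbb E'(hJ+|\xi'|)\le Cnh^2+C\sqrt{(1+\kappa)nh}\le C(1+\sqrt\kappa)\,b.$$
For a large constant $\kappa$, Markov's inequality gives $\mathbb P'(Y(t+h)\ge b)\ge1/2$.

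By Cauchy–Schwarz, the same event has conditional probability at least $\frac14e^{-Cnh^3}$ under the original measure. Averaging over $t$,
$$\bar Q\ge\frac b8\exp\big(-Cb^{3/2}/\sqrt n\big)\ge cn^{1/3}\exp\big(-C\beta^{3/2}/\sqrt n\big).\qquad∎$$

## 7. Scope

Theorem 1 determines the exponent for every network with Poisson arrivals, exponential services and no abandonment. By Theorem 2, the upper bound in (1) is the exact order of $\beta^*_0$ when $k_0=1$, and of $\beta_1^*$ when $k_1=2$. In the other cases a factor $(\log n)^{1-\alpha}$ remains between the bounds. Leading constants are not determined.
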